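\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\motion}{motion}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the motion bound for\\ rank-4 primitive coherent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The motion of a combinatorial structure is the least number of points moved by a non-identity automorphism. Kivva proved that a primitive coherent configuration of rank~4 on $n$ vertices has motion at least $\gamma_4 n$, for an absolute constant $\gamma_4>0$, unless it is a Johnson or a Hamming scheme. This settled the rank-4 case of a conjecture of Babai.

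We give a short counting proof of this theorem, with $\gamma_4=1/400$. It uses no eigenvalues and no earlier motion bound. Its one external ingredient is the classical characterization of $J(m,3)$ and $H(3,m)$ by their intersection arrays.
\end{abstract}

\section{Introduction}

\subsection{Minimal degree and motion. The main result}

The \emph{support} of a permutation is the set of points that it moves. The \emph{minimal degree} of a permutation group on $n$ points is the least size of the support of a non-identity element; for the trivial group it is taken to be $n$. For a combinatorial structure $\XX$, the minimal degree of $\Aut(\XX)$ is called the \emph{motion} of $\XX$.

Liebeck and Saxl \cite{LS} used the classification of finite simple groups to describe the primitive groups of minimal degree below $n/3$. Babai conjectured a combinatorial counterpart, namely that a primitive coherent configuration has motion linear in $n$ unless it is a Cameron scheme. He proved this in rank~3 \cite{Babai-annals,Babai-srg}, and Kivva \cite{Kivva-rank4} proved it in rank~4. We give a new proof of Kivva's theorem, with an explicit constant.

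\begin{theorem}[Main]\label{main}
Let $\XX$ be a primitive coherent configuration of rank $4$ on $n$ vertices. If $\XX$ is neither a Johnson scheme nor a Hamming scheme, then
\[\motion(\XX)\geq \frac{n}{400}.\]
\end{theorem}

\subsection{Earlier work}

The proof in \cite{Kivva-rank4} has three parts. Configurations with an oriented color are handled using Babai's theorem on strongly regular graphs and an argument of Sun and Wilmes. Association schemes of diameter~2 take up most of that paper. They are treated by approximating eigenvalues, applying the classification of graphs with smallest eigenvalue $-2$, and examining many ranges of the parameters. The remaining configurations come from distance-regular graphs of diameter~3, and are covered by two further papers \cite{Kivva-gap,Kivva-JH}.

Pyber and Skresanov \cite{PS} shortened the distance-regular part, while still relying on the spectral characterizations of Johnson and Hamming graphs in \cite{Kivva-JH}. Their paper is the closest to ours in method. The proof below covers all three parts and uses none of the results just listed.

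\subsection{The main tools}

\subsubsection{Expansion tool}

Let $S$ be the support of an automorphism $\sigma$. A fixed neighbor of $x\in S$ is a common neighbor of $x$ and $\sigma x$, so a lower bound on the number of edges leaving $S$ gives a lower bound on an intersection number. Babai \cite{Babai-srg} estimated the number of these edges spectrally. Pyber and Skresanov \cite{PS} estimated it by the path averaging of Babai and Szegedy \cite{BS}, and we take this idea from them.

We state the averaging as a triangle inequality between colors (Lemma~\ref{rho}). The main new point is that, when $S$ is small, the resulting bound nearly meets an elementary upper bound on common neighbors, for all small colors at once. One count of walks and a parity argument on six vertices then replace the analysis of diameter~2 (Proposition~\ref{two-steps}).

\subsubsection{Structural tool}

As in \cite{Kivva-rank4}, we find a dominant color by means of Babai's distinguishing numbers \cite{Babai-annals} and then look for a clique geometry in the other colors. The elementary bounds of Lemma~\ref{half}, and the bound on $\mu$ supplied by a clique geometry, also appear in \cite{Kivva-rank4}. Our Lemma~\ref{lines} is an easy special case of a criterion of Metsch \cite{Metsch}, and we prove it by the method of Bose and Laskar \cite{BL}. Lemma~\ref{local} and Proposition~\ref{recognition} are special cases of the known classification of distance-regular graphs without $4$-claws \cite{Bang,BGK}. Our cliques are large, which allows short direct proofs.

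\subsection{Outline of the proof and organization of the paper}

Section~\ref{sec-prelim} contains the definitions and the criterion for a clique geometry. In Section~\ref{sec-support} we assume that $S$ is small and show that one color, say color~$3$, occupies almost all pairs.

Section~\ref{sec-reduction} excludes oriented colors, and also the possibility that both $X_1$ and $X_2$ join the pairs of color~3 by paths of length two. In the latter situation $X_1\cup X_2$ would contain an octahedron that cannot be colored consistently.

What remains is a distance-regular graph of diameter~3, treated in Section~\ref{sec-drg}. Here at least about a third of the edges at $S$ leave $S$. This puts each vertex on at most three lines, from which we compute the intersection array. Section~\ref{sec-together} assembles the proof, and Section~\ref{sec-summary} states an open question.

\section{Preliminaries}\label{sec-prelim}

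Throughout the paper $\eps=1/100$. In a graph, $N(x)$ is the set of neighbors of $x$.

\subsection{Coherent configurations}

\begin{definition}
A \emph{homogeneous coherent configuration} $\XX$ of rank $r$ on a finite set $V$ is a surjective coloring $c\colon V\times V\to\{0,\dots,r-1\}$ with the following properties.
\begin{enumerate}[(i)]
\item $c(x,y)=0$ if and only if $x=y$.
\item The color $i=c(x,y)$ determines the color $i^*=c(y,x)$.
\item The number $p_{i,j}^t$ of vertices $y$ with $c(x,y)=i$ and $c(y,z)=j$ depends only on $i$, $j$ and $t=c(x,z)$.
\end{enumerate}
The \emph{constituent} $X_i$ is the digraph formed by the pairs of color $i$. The configuration is \emph{primitive} if $X_i$ is strongly connected for each $i\neq0$. Its \emph{automorphisms} are the permutations of $V$ that preserve every color.
\end{definition}

A color $i$ is \emph{undirected} if $i^*=i$, and \emph{oriented} otherwise. If all colors are undirected, $\XX$ is an \emph{association scheme}. We write $X_{1,2}$ for the union of $X_1$ and $X_2$, and put $N_i(x)=\{y: c(x,y)=i\}$. All in-degrees and out-degrees of $X_i$ have the same value $k_i$. Counting triples with prescribed colors in two ways gives
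\begin{equation}\label{eq-count}
k_t\,p_{i,j}^t=k_i\,p_{t,j^*}^i\leq k_ik_j.
\end{equation}

By (iii) and induction, the number of walks of a given length from $x$ to $y$ in $X_i$ depends only on $c(x,y)$. Hence so does the distance from $x$ to $y$ in $X_i$. In a primitive configuration of rank~4, each of $X_1,X_2,X_3$ therefore has diameter at most~3.

\subsection{Distance-regular graphs. Johnson and Hamming schemes}

A connected graph is \emph{distance-regular} if, whenever $\dist(x,y)=i$, the numbers $b_i$ and $c_i$ of neighbors of $y$ at distance $i+1$ and $i-1$ from $x$ depend only on $i$. Equivalently, coloring the pairs by their distance gives an association scheme. In this setting $N_i(x)$ is the set of vertices at distance $i$ from $x$. We write $k=b_0$ for the degree, $\lambda=k-1-b_1$ for the number of common neighbors of adjacent vertices, and $\mu=c_2$. In diameter~3 we have $1\leq\mu\leq c_3$, and the \emph{intersection array} is $\{b_0,b_1,b_2;c_1,c_2,c_3\}$.

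The \emph{Johnson graph} $J(m,3)$ has as vertices the $3$-subsets of an $m$-set, adjacent when they share two elements. The \emph{Hamming graph} $H(3,m)$ has as vertices the words of length~3 over $m$ letters, adjacent when they differ in one position. Their distance colorings are the \emph{Johnson} and \emph{Hamming schemes} of rank~4. The following is the only result that we quote; see also \cite[Sections 9.1 and 9.2]{BCN}.

\begin{theorem}[Bose--Laskar \cite{BL}, Dowling \cite{Dowling}; Egawa \cite{Egawa}]\label{arrays}
Let $m>16$ be an integer and let $X$ be a distance-regular graph.
\begin{enumerate}
\item If $X$ has intersection array $\{3(m-3),2(m-4),m-5;\,1,4,9\}$, then $X\cong J(m,3)$.
\item If $X$ has intersection array $\{3(m-1),2(m-1),m-1;\,1,2,3\}$, then $X\cong H(3,m)$.
\end{enumerate}
\end{theorem}

\subsection{A criterion for clique geometry}

\begin{definition}
A \emph{clique geometry} in a graph is a family of maximal cliques, called \emph{lines}, such that each edge lies in exactly one line. In particular, two lines share at most one vertex.
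\end{definition}

\begin{obs}\label{outside}
If distinct non-adjacent vertices have at most $q$ common neighbors, then a vertex outside a maximal clique has at most $q$ neighbors in it. Indeed, it is non-adjacent to some member of the clique, and it shares all these neighbors with that member.
\end{obs}

\begin{lemma}\label{lines}
Let $X$ be a regular graph of degree $k\geq100$, and let $\alpha\geq0.33$. Suppose that distinct non-adjacent vertices have at most $\eps k$ common neighbors, and that adjacent vertices have between $\alpha k$ and $(\alpha+0.1)k$. Then $X$ has a clique geometry in which every line has at least $0.31k$ vertices and every vertex is on at most three lines. If $\alpha\geq0.4$, then every vertex is on at most two lines.
\end{lemma}

\begin{proof}
Call a maximal clique a line if it has at least $(\alpha-2\eps)k$ vertices. By Observation~\ref{outside}, two lines share at most $\eps k$ vertices. If they shared an edge, its ends would have at least
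\[2(\alpha-2\eps)k-\eps k-2\geq(2\alpha-7\eps)k>(\alpha+0.1)k\]
common neighbors. So each edge lies in at most one line. It remains to cover each neighborhood $N(x)$ by the stated number of lines through $x$.

Let $y_1,\dots,y_s$ be a largest independent set in $N(x)$. The sets $N(x)\cap N(y_i)$ have size at least $\alpha k$, and any two of them share at most $\eps k$ vertices. Since $4\alpha-6\eps>1$, we have $s\leq3$. If $\alpha\geq0.4$, then $3\alpha-3\eps>1$ and $s\leq2$.

At least $(\alpha-2\eps)k$ vertices of $N(x)$ are adjacent to $y_i$ and to no other $y_j$. They form a clique, since two non-adjacent ones could replace $y_i$ in the independent set. Together with $x$ and $y_i$, they therefore lie in a line $L_i$.

A vertex of $N(x)$ outside $L_1\cup\dots\cup L_s$ is adjacent to at least two of the $y_j$, so there are at most $3\eps k$ such vertices. Any one of them has at most $\eps k$ neighbors on each $L_i$, and hence at most $6\eps k<\alpha k$ neighbors in $N(x)$. This is impossible, so $L_1,\dots,L_s$ cover $N(x)$.
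\end{proof}

\section{Expansion of the support of an automorphism}\label{sec-support}

From now on $\XX$ is a primitive coherent configuration of rank~4 on a set $V$ of $n$ vertices, and $\sigma$ is a non-identity automorphism whose support $S$ satisfies
\[|S|<n/400.\]
We number the colors so that $k_3$ is the largest degree. The first lemma is Babai's argument with distinguishing numbers \cite{Babai-annals}.

\begin{lemma}\label{dominant}
Color $3$ is undirected, $k_1+k_2\leq\eps k_3$, and $|S|\leq\eps k_3$.
\end{lemma}

\begin{proof}
Let $D(u,v)$ be the number of vertices $z$ with $c(z,u)\neq c(z,v)$. It depends only on $c(u,v)$ and satisfies the triangle inequality. Take $x\in S$. No fixed vertex is counted by $D(x,\sigma x)$, so $D(x,\sigma x)\leq|S|$. The constituent containing $(x,\sigma x)$ has diameter at most~3, so $D(u,v)\leq3|S|$ for all $u,v$.

For given $z$ and $u$, at least $n-k_3$ vertices $v$ satisfy $c(z,v)\neq c(z,u)$. Thus the average of $D$ over $V\times V$ is at least $n-k_3$, and $n-k_3\leq3|S|<3n/400$. Both inequalities follow, since $3/397<\eps$. Finally, $k_{3^*}=k_3>n/2$ forces $3^*=3$.
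\end{proof}

\begin{definition}
Among the $k_i|S|$ pairs $(x,y)$ of color $i$ with $x\in S$, let $\rho_i$ be the proportion with $y\notin S$.
\end{definition}

\begin{lemma}\label{rho}
We have $\rho_3\geq0.99$, and $\rho_{i^*}=\rho_i$ for all $i$. If $p_{i,j}^t>0$, then $\rho_t\leq\rho_i+\rho_j$.
\end{lemma}

\begin{proof}
The first claim follows from $|S|\leq\eps k_3$. The second holds because as many arcs of $X_i$ enter $S$ as leave it.

For the third, choose uniformly at random a triple $(x,y,z)$ with $c(x,y)=i$, $c(y,z)=j$ and $c(x,z)=t$. By coherence, each of these three pairs is uniformly distributed in its color class. If $x\in S$ and $z\notin S$, then one of the pairs $(x,y)$ and $(y,z)$ starts in $S$ and ends outside $S$. Taking probabilities gives $\rho_t|S|/n\leq\rho_i|S|/n+\rho_j|S|/n$.
\end{proof}

Since $\sigma$ fixes every vertex outside $S$, for every vertex $x$ and color $i$ we have
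\begin{equation}\label{eq-fixed}
N_i(x)\setminus S\subseteq N_i(x)\cap N_i(\sigma x).
\end{equation}
So Lemma~\ref{rho} produces pairs with many common neighbors. The next lemma gives bounds in the opposite direction.

\begin{lemma}\label{half}
Let $Y\in\{X_1,X_2,X_{1,2}\}$ be undirected, of degree $k_Y$. Let $q_i(Y)$ be the number of common neighbors in $Y$ of a pair of color $i$. Then $q_3(Y)\leq\eps k_Y$. If $p_{i,j}^3>0$, then
\[q_i(Y)+q_j(Y)\leq(1+\eps)k_Y.\]
\end{lemma}

\begin{proof}
Summing Eq.~\eqref{eq-count} over the colors of $Y$ gives $k_3q_3(Y)\leq k_Y^2\leq\eps k_3k_Y$. Now take $x,y,z$ with $c(x,y)=i$, $c(y,z)=j$ and $c(x,z)=3$. In $Y$, the subsets $N(x)\cap N(y)$ and $N(z)\cap N(y)$ of $N(y)$ have sizes $q_i(Y)$ and $q_j(Y)$, and they share at most $q_3(Y)$ vertices.
\end{proof}

\section{Reduction to the case of a distance-regular constituent}\label{sec-reduction}

\subsection{Two colors are oriented}

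\begin{proposition}\label{oriented}
The configuration $\XX$ is an association scheme.
\end{proposition}

\begin{proof}
Otherwise $2=1^*$. The graph $X_{1,2}$ then has degree $2k_1$, and all its adjacent pairs have the same number $\lambda$ of common neighbors. It is connected and not complete, so $p_{i,j}^3>0$ for some $i,j\in\{1,2\}$. Lemmas~\ref{rho} and~\ref{half} give
\[\rho_1\geq0.495\qquad\text{and}\qquad\lambda\leq1.01k_1.\]
By Eq.~\eqref{eq-fixed}, some $x\in S$ satisfies $|N_1(x)\cap N_1(\sigma x)|\geq0.495k_1$. Since $q_3(X_{1,2})\leq2\eps k_1$, one of $(x,\sigma x)$ and $(\sigma x,x)$ has color~1. Hence $p_{1,2}^1\geq0.495k_1$.

Counting the transitive triangles of $X_1$ by each of their three arcs gives $p_{1,2}^1=p_{2,1}^1=p_{1,1}^1$. Therefore $\lambda\geq3p_{1,2}^1>1.01k_1$, a contradiction.
\end{proof}

\subsection{Both small colors reach the dominant color in two steps}

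\begin{proposition}\label{two-steps}
At least one of $p_{1,1}^3$ and $p_{2,2}^3$ is zero.
\end{proposition}

\begin{proof}
Suppose that both are positive. Put
\[k=k_1+k_2,\qquad\lambda_i=q_i(X_{1,2})\quad(i=1,2),\qquad\mu=q_3(X_{1,2})=p_{1,1}^3+2p_{1,2}^3+p_{2,2}^3.\]
Since $1\leq\mu\leq\eps k$, we have $k\geq100$. Lemma~\ref{rho} gives $\rho_1,\rho_2\geq0.495$. By Lemma~\ref{half}, in each $Y\in\{X_1,X_2,X_{1,2}\}$ two distinct vertices have at most $0.505k_Y$ common neighbors. In particular $\lambda_i\leq0.505k$. Moreover, by Eq.~\eqref{eq-fixed}, \emph{every} vertex of $S$ has at least $0.495k_Y$ of its $Y$-neighbors in $S$.

\medskip\noindent\textbf{Step 1.} \emph{The graph $X_{1,2}$ has a clique geometry with at most two lines through each vertex.}

Fix $i\in\{1,2\}$. Let $W$ be the number of triples $(x,y,z)$ with $x,z\in S$, $c(x,y)=i$ and $c(y,z)\in\{1,2\}$. The triples with $y\in S$ already give $W\geq0.495^2|S|k_ik$. On the other hand, sorting the triples by $t=c(x,z)$ and using Eq.~\eqref{eq-count}, we get
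\begin{align*}
W&=|S|\sum_{t=0}^3(1-\rho_t)\,k_t\,(p_{i,1}^t+p_{i,2}^t)
=|S|k_i\sum_{t=0}^3(1-\rho_t)(p_{t,1}^i+p_{t,2}^i)\\
&\leq|S|k_i\,(1+0.505\lambda_i+\eps k).
\end{align*}
Here the three summands come from $t=0$, from $t\in\{1,2\}$, and from $t=3$. As $1\leq\eps k$, it follows that
\[\lambda_i\geq\frac{0.495^2-0.02}{0.505}\,k>0.44k.\]
So Lemma~\ref{lines} applies to $X_{1,2}$ with $\alpha=0.44$.

\medskip\noindent\textbf{Step 2.} \emph{We have $p_{1,1}^3=p_{1,2}^3=p_{2,2}^3=1$.}

Take $u,v,w$ with $c(u,v)=3$ and $c(u,w)=c(w,v)=1$. Each common neighbor of $u$ and $v$ in $X_{1,2}$ is the intersection of a line through $u$ with a line through $v$. Hence $\mu\leq4$. If $p_{1,2}^3=0$, then every vertex of $N_2(w)$ is such a common neighbor, so $k_2\leq4$. This contradicts $1\leq p_{2,2}^3\leq\eps k_2$. Thus all three numbers are positive, and $\mu\leq4$ forces them to equal~1.

\medskip\noindent\textbf{Step 3.} \emph{A parity argument.}

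Now $\mu=4$, so there are two lines through $u$ and two through $v$, and these four lines meet pairwise. No vertex is on three lines, so the six intersection points are distinct, and they induce an octahedron $O$ in $X_{1,2}$. Two opposite vertices of $O$ form a pair of color~3, and their four common neighbors are exactly the other vertices of $O$.

Consequently $X_1$ induces on $O$ a regular graph of degree $p_{1,1}^3+p_{1,2}^3=2$, in which opposite vertices have $p_{1,1}^3=1$ common neighbor. This graph is a hexagon or two disjoint triangles. In either case its vertices split into two triples so that vertices with a common neighbor lie in the same triple. Each triple is then a union of opposite pairs, which is impossible.
\end{proof}

\section{Case of a distance-regular constituent}\label{sec-drg}

\subsection{The constituent has a clique geometry}

\begin{proposition}\label{geometry}
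Suppose that $p_{1,1}^3=0$. Then $\XX$ is the distance coloring of $X=X_1$, and
\begin{enumerate}[(a)]
\item $X$ is distance-regular of diameter $3$;
\item $X$ has a clique geometry with at most three lines through each vertex and at least $31c_3$ vertices on each line;
\item $\mu\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The graph $X$ is connected and not complete, and pairs of color~3 are at distance greater than~2. Since color determines distance, the colors $1,2,3$ are exactly the distances $1,2,3$. This proves (a). By Eq.~\eqref{eq-count},
\[1\leq\mu\leq c_3=p_{2,1}^3\leq k_1k_2/k_3\leq\eps k,\]
where $k=k_1$. In particular $k\geq100$.

Lemma~\ref{rho} gives $0.99\leq\rho_3\leq\rho_2+\rho_1\leq3\rho_1$. Let $T$ be the set of vertices $x\in S$ adjacent to $\sigma x$. By Eq.~\eqref{eq-fixed}, counting the edges that leave $S$ gives
\[0.33k|S|\leq\lambda|T|+\eps k|S\setminus T|.\]
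Hence $\lambda\geq0.33k$ and $|T|\geq0.32|S|$. Now (b) follows from Lemma~\ref{lines} with $\alpha=\lambda/k$.

Suppose that $\mu=1$. For each $x\in T$ choose a line $M_x$ through $x$ that misses $\sigma x$; one exists because $b_1>0$. By Observation~\ref{outside}, $x$ is the only neighbor of $\sigma x$ on $M_x$. So $M_x\subseteq S$ by Eq.~\eqref{eq-fixed}. If $M_x=M_y$ for distinct $x,y\in T$, then $\sigma x$ and $y$ are distinct non-adjacent vertices with two common neighbors, $x$ and $\sigma y$. Hence the lines $M_x$ are all distinct. Counting their incidences with $S$ gives $31|T|\leq3|S|$, which contradicts $|T|\geq0.32|S|$.
\end{proof}

\subsection{The intersection array}

In this subsection $X$ is any graph with properties (a)--(c).

\begin{lemma}\label{local}
Every vertex of $X$ is on exactly three lines, all lines have the same size $\ell$, and $(\lambda,\mu)$ is $(\ell-2,2)$ or $(\ell,4)$. A vertex outside a line has $0$ or $\mu/2$ neighbors on it. If $\dist(x,y)=2$, then exactly two lines through $y$ contain neighbors of $x$.
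\end{lemma}

\begin{proof}
Let $\dist(x,y)=2$. Since $b_2>0$, some line through $y$ meets $N_3(x)$, and that line contains no neighbor of $x$. So the common neighbors of $x$ and $y$ lie on at most two lines through $y$, which we call \emph{columns}. Likewise they lie on at most two lines through $x$, which we call \emph{rows}. A row and a column share at most one vertex.

It follows that a vertex $x$ outside a line $L$ has at most two neighbors on $L$: they lie in a single column for the pair $x,y$, where $y\in L$ is not adjacent to $x$. Hence, for distinct lines $L,M$ through a vertex $u$, the edges between $L-u$ and $M-u$ form a matching.

Put $a(L)=\lambda+2-|L|$. Any two vertices $u,y\in L$ have exactly $a(L)$ common neighbors outside $L$. In other words, every $y\in L-u$ is covered by exactly $a(L)$ of the at most two matchings that join $L$ to the other lines through $u$. In particular $0\leq a(L)\leq2$.

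\medskip\noindent\textbf{Case 1.} Assume $\mu=2$.

Suppose that a matching has two edges $yx'$ and $y'x$, with $y,y'\in L-u$ and $x,x'\in M-u$. Then the non-adjacent vertices $x,y$ have three common neighbors $u,x',y'$, which is impossible. So each matching has at most one edge, some vertex of $L-u$ is not covered at all, and $a(L)=0$. Thus every line has size $\lambda+2$, and a vertex outside a line has at most one neighbor on it. In particular, every pair at distance~2 has two columns, and so every vertex is on three lines.

\medskip\noindent\textbf{Case 2.} Assume $\mu\geq3$.

Again every pair at distance~2 has two columns, and every vertex is on three lines. Suppose that the matching between $L-u$ and $M-u$ misses both $y\in L-u$ and $x\in M-u$. Then $u$ is the only common neighbor of $x$ and $y$ in the row $M$, and also the only one in the column $L$. This gives $\mu\leq2$.

So the matching covers $L-u$ or $M-u$. Line sizes differ by at most~2, so it misses at most two vertices of $L-u$. Some vertex of $L-u$ is therefore covered by both matchings, and $a(L)=2$. Thus every line has size $\lambda$ and all the matchings are perfect. This means that a vertex outside a line has $0$ or $2$ neighbors on it, and so $\mu=4$.
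\end{proof}

\begin{proposition}\label{recognition}
The graph $X$ is isomorphic to $J(m,3)$ or $H(3,m)$ for some $m$.
\end{proposition}

\begin{proof}
Lemma~\ref{local} gives $k=3(\ell-1)$ and determines $b_1=k-1-\lambda$. It remains to find $b_2$ and $c_3$. Put $\varphi=\ell-b_2$.

Let $x$ be a vertex and let $K$ be a line at distance~2 from $x$; such lines exist by Lemma~\ref{local}. For $w\in K\cap N_2(x)$, the line $K$ is the only line through $w$ without a neighbor of $x$, so it contains all $b_2$ neighbors of $w$ in $N_3(x)$. Therefore
\begin{equation}\label{eq-phi}
|K\cap N_2(x)|=\varphi\quad\text{whenever the line $K$ is at distance $2$ from $x$.}
\end{equation}
If $\dist(x,z)=3$, it follows that $c_3$ equals $\varphi$ times the number of lines through $x$ at distance~2 from $z$. In particular $\varphi\leq c_3\leq3\varphi$.

Fix $x$ and $K$ as in Eq.~\eqref{eq-phi}. The three lines through $x$ are disjoint from $K$, and together they are joined to $K$ by exactly $\mu\varphi$ edges. We examine the contribution of one such line $L$.

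\medskip\noindent\textbf{Case 1.} Assume $\mu=4$.

Suppose that $y\in L$ has a neighbor on $K$ and that $w\in K$ has a neighbor on $L$. If $y$ and $w$ were non-adjacent, then $L$ would be a row and $K$ a column for this pair. As $\mu=4$, every row meets every column, whereas $L\cap K=\emptyset$. So $y$ and $w$ are adjacent. Thus the edges between $L$ and $K$, if there are any, form a complete bipartite graph, which is $K_{2,2}$ by Lemma~\ref{local}. Hence exactly $\varphi$ of the lines through $x$ are joined to $K$, and $\varphi\leq3$.

Take $w\in K\cap N_2(x)$. Each of the four common neighbors of $x$ and $w$ has a second neighbor $w'\in K\cap N_2(x)$. A given $w'$ arises at most twice, since $w$ and $w'$ have $\lambda+2-\ell=2$ common neighbors outside $K$. So $\varphi=3$, and all three lines through $x$ are joined to $K$. They are then all at distance~2 from any $z\in K\cap N_3(x)$, which gives $c_3=9$. The intersection array is
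\[\{3(\ell-1),\,2(\ell-2),\,\ell-3;\ 1,4,9\}.\]
Since $\ell\geq31$, Theorem~\ref{arrays} gives $X\cong J(\ell+2,3)$.

\medskip\noindent\textbf{Case 2.} Assume $\mu=2$.

Recall that now a vertex outside a line has at most one neighbor on it. We claim that at most one edge joins $L$ to $K$. Let $yw$ be such an edge, with $y\in L$ and $w\in K$. Each $v\in L-y$ is at distance~2 from $w$; let $f(v)$ be their common neighbor other than $y$. The vertex $f(v)$ lies neither on $L$ nor on the line containing $yw$, and $f$ is injective. So one of the other two lines through $w$, say $K'$, contains at least $(\ell-1)/2>c_3\geq\varphi$ values of $f$.

All these values are within distance~2 of every $v\in L-y$. By Eq.~\eqref{eq-phi}, each such $v$ has a neighbor on $K'$, and this neighbor must be $f(v)$. A second edge between $L$ and $K$ would join some $v\in L-y$ to $f(v)$. Then $K$ and $K'$ would share $w$ and $f(v)$, so $K=K'$. But $x\in L-y$ has no neighbor on $K$. This proves the claim.

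Hence $2\varphi\leq3$, so $\varphi=1$ and $c_3\leq3$. To see that $c_3\geq3$, take $z\in N_3(x)$ and $w\in N_2(x)\cap N(z)$. The two common neighbors $y_1,y_2$ of $x$ and $w$ lie on different lines through $x$, so they are non-adjacent. Each $y_i$ has a common neighbor $w_i\neq w$ with $z$. We have $w_1\neq w_2$, since otherwise $y_1,y_2$ would have the three common neighbors $x,w,w_1$. So $w,w_1,w_2$ are three vertices of $N_2(x)\cap N(z)$. The intersection array is
\[\{3(\ell-1),\,2(\ell-1),\,\ell-1;\ 1,2,3\},\]
and Theorem~\ref{arrays} gives $X\cong H(3,\ell)$.
\end{proof}

\section{Putting it all together}\label{sec-together}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\motion(\XX)<n/400$. Choose $\sigma$ and number the colors as in Section~\ref{sec-support}. By Proposition~\ref{oriented}, all colors are undirected. By Proposition~\ref{two-steps}, we may assume $p_{1,1}^3=0$, after exchanging colors 1 and 2 if necessary. Propositions~\ref{geometry} and~\ref{recognition} then show that $\XX$ is the distance coloring of $J(m,3)$ or of $H(3,m)$.
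\end{proof}

\section{Summary and open questions}\label{sec-summary}

We obtained the rank-4 theorem by comparing the number of edges that leave the support of an automorphism with the number of common neighbors of two vertices. The arguments of Section~\ref{sec-support} work in any bounded rank, with adjusted constants. Rank~4 is essential afterwards: there are only two small colors, and an undirected one that fails to reach the dominant color in two steps is automatically distance-regular.

In higher rank the list of exceptions has to grow. Eberhard \cite{Eberhard} constructed primitive association schemes of rank~28 with motion $2n^{7/8}$ that are not Cameron schemes. He also pointed out the following case, which to our knowledge is still open.

\begin{problem}
Is there $\gamma_5>0$ such that every primitive coherent configuration of rank~5 on $n$ vertices with motion below $\gamma_5n$ is a Cameron scheme?
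\end{problem}

\begin{thebibliography}{99}

\bibitem{Babai-annals} L.~Babai. On the order of uniprimitive permutation groups. \emph{Ann. of Math.} 113 (1981), 553--568.

\bibitem{Babai-srg} L.~Babai. On the automorphism groups of strongly regular graphs I. In \emph{Proc. ITCS 2014}, 359--368.

\bibitem{BS} L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combin. Probab. Comput.} 1 (1992), 1--11.

\bibitem{Bang} S.~Bang. Geometric distance-regular graphs without 4-claws. arXiv:1101.0440.

\bibitem{BGK} S.~Bang, A.~Gavrilyuk and J.~Koolen. Distance-regular graphs without 4-claws. arXiv:1706.06036.

\bibitem{BL} R.~C. Bose and R.~Laskar. A characterization of tetrahedral graphs. \emph{J. Combin. Theory} 3 (1967), 366--385.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{Dowling} T.~A. Dowling. A characterization of the $T_m$ graph. \emph{J. Combin. Theory} 6 (1969), 251--263.

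\bibitem{Eberhard} S.~Eberhard. Hamming sandwiches. arXiv:2203.03687.

\bibitem{Egawa} Y.~Egawa. Characterization of $H(n,q)$ by the parameters. \emph{J. Combin. Theory Ser. A} 31 (1981), 108--125.

\bibitem{Kivva-gap} B.~Kivva. On the spectral gap and the automorphism group of distance-regular graphs. arXiv:1912.10571.

\bibitem{Kivva-JH} B.~Kivva. A characterization of Johnson and Hamming graphs and proof of Babai's conjecture. arXiv:1912.11427.

\bibitem{Kivva-rank4} B.~Kivva. On the automorphism groups of rank-4 primitive coherent configurations. arXiv preprint, October 2021.

\bibitem{LS} M.~W. Liebeck and J.~Saxl. Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces. \emph{Proc. London Math. Soc.} 63 (1991), 266--314.

\bibitem{Metsch} K.~Metsch. Improvement of Bruck's completion theorem. \emph{Des. Codes Cryptogr.} 1 (1991), 99--116.

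\bibitem{PS} L.~Pyber and S.~V. Skresanov. On the automorphism group of a distance-regular graph. arXiv:2312.00383.

\end{thebibliography}

\end{document}
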